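# Carleson embeddings for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega$ be any radial weight on the unit disc, with no doubling, decay or smoothness assumption. For all $0<p,q,s<\infty$ and $n\ge0$, we characterize the measures $\mu$ for which $f\mapsto f^{(n)}$ is bounded from the mixed norm space $A^{p,q}_\omega$ to $L^s(\mu)$. In the same generality we prove the reproducing kernel thesis for Carleson measures, characterize the bounded Volterra operators, and obtain an atomic decomposition for $1<p<\infty$. We also solve the problem of Peláez and Rättyä on the reverse Littlewood–Paley inequality.

## 1. Introduction

Let $\omega$ be a finite positive Borel measure on $[0,1)$ with $\widehat\omega(r)=\omega([r,1))>0$ for all $r<1$. For $0<p,q<\infty$, the space $A^{p,q}_\omega$ consists of the analytic functions on $\mathbb D$ with
$$\|f\|^q=\int M_p^q(r,f)\,d\omega(r)<\infty .$$
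The Bergman space is $A^p_\omega=A^{p,p}_\omega$. Write $\omega_x=\int r^x\,d\omega(r)$.

### Previous results

Carleson measures for Hardy spaces, including the versions for derivatives, were described by Carleson, Duren, Videnskii and Luecking; see [D, L1]. For standard weights see [L2]. The strongest results I know for more general radial weights assume either doubling or regularity.

- Peláez and Rättyä [PR2] treated $A^p_\omega$ for $\omega\in\widehat{\mathcal D}$, that is, $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$.
- Pau and Peláez [PP] treated $A^p_\omega$ for a class of smooth, rapidly decreasing weights.
- Peláez, Rättyä and Sierra [PRS] obtained the embedding theorem and an atomic decomposition for $A^{p,q}_\omega$ under a two-sided doubling condition.

The known characterizations of bounded Volterra operators carry hypotheses of the same kinds [AS, PP, PR1]. Outside $\widehat{\mathcal D}$ the Bergman projection is unbounded on $L^p_\omega$ for every $p\neq2$, by a recent theorem of Li and Wang [LW].

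For arbitrary radial measures, decompositions into blocks of Taylor coefficients are due to Lusky and to Harutyunyan and Lusky [Lu, HL]. Our blocks are related to theirs. We construct them by tangent-line approximation of a convex function, as in [AD].

### The geometry attached to a weight

Restricting $\omega$ to $[1/2,1)$ and normalizing gives an equivalent quasinorm, because $M_p(r,f)$ increases. **We therefore assume that $\omega$ is a probability measure on $[1/2,1)$.** Except in Theorem C, all implied constants then depend only on $p,q,s,n$, and not on $\omega$.

Define
$$W(r)=\sup_{x\ge0}\frac{r^x}{\omega_x},\qquad W(z)=W(|z|).$$
Put $r_0=x_0=0$. For $j\ge1$, define first $r_j$ and then $x_j$ as the largest solutions of
$$\frac{r_j^{\,x_{j-1}}}{\omega_{x_{j-1}}}=\frac{W(r_j)}e,\qquad \frac{r_j^{\,x_j}}{\omega_{x_j}}=\frac{W(r_j)}e .$$
We show below that these exist and that $r_j\uparrow1$. Set
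$$\sigma_j=\frac1{x_j-x_{j-1}},\qquad \varepsilon_j=\frac1{1+x_{j-1}},\qquad X(z)=1+x_j\quad(r_j\le|z|<r_{j+1}).$$
The sets $V_j=\{\sqrt{r_{j-1}r_j}\le|z|<\sqrt{r_jr_{j+1}}\}$, $j\geq1$, partition $\mathbb D$. Fold $V_j$ along the circle $|z|=r_j$ by the map $\pi_j:V_j\to\mathbb D$,
$$\pi_j(z)=e^{-\rho(z)}\frac z{|z|},\qquad \rho(z)=\sigma_j+\Big|\log\frac{|z|}{r_j}\Big|,$$
with $\pi_1(0)=0$.

For standard weights, $1-r_j$ decays geometrically, $\sigma_j\asymp1-r_j$ and $W\asymp1/\widehat\omega$. In general $\sigma_j$ can be far smaller than the width of $V_j$, and consecutive values need not be comparable.

### Results

For a positive Borel measure $\mu$ on $\mathbb D$, define the push-forward measures
$$\nu_j=(\pi_j)_*\big(W^{s/q}\mu|_{V_j}\big),\qquad \nu_{j,n}=(\pi_j)_*\big(X^{ns}W^{s/q}\mu|_{V_j}\big).$$
Let $D^nf=f^{(n)}$, and let $\mathcal E_n(\nu)$ be the norm of $D^n:H^p\to L^s(\nu)$.

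**Theorem A (embeddings).** *Let $0<p,q,s<\infty$, $n\ge0$ and $1/u=\max(1/s-1/q,0)$. For every $\omega$ and $\mu$,*
$$\|D^n\|_{A^{p,q}_\omega\to L^s(\mu)}\asymp\|(C_j)_{j\ge1}\|_{\ell^u},\qquad C_j=\mathcal E_0(\nu_{j,n})+\mathcal E_n(\nu_j).$$

The Hardy space quantities $\mathcal E_n$ have explicit geometric descriptions for all $p,s,n$ [L1]. To state the case $n=0$, let $|I|$ be normalized arc length, let $S(I)$ be the Carleson box of height $|I|$ over $I$, with $S(\mathbb T)=\mathbb D$, and let $\Gamma(\zeta)=\{w:|w-\zeta|<2(1-|w|)\}$. Then
$$C_j^s\asymp\sup_I\frac{\nu_j(S(I))}{|I|^{s/p}}\quad(s\ge p),\qquad 
C_j^s\asymp\Big\|\int_{\Gamma(\cdot)}\frac{d\nu_j(w)}{1-|w|}\Big\|_{L^{p/(p-s)}(\mathbb T)}\quad(s<p).$$

Let $K_a(z)=\sum_{k\geq0}(\bar az)^k/\omega_{2k}$ be the reproducing kernel of $A^2_\omega$.

**Theorem B (reproducing kernel thesis).** *For every $\omega$, $\mu$ and $0<p<\infty$,*
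$$\|\mathrm{Id}\|^p_{A^p_\omega\to L^p(\mu)}\asymp\sup_{j,I}\frac1{|I|}\int_{\pi_j^{-1}(S(I))}W\,d\mu\asymp\sup_{a\in\mathbb D}\int\frac{|K_a|^2}{K_a(a)}\,d\mu .$$
*In particular, the Carleson measures for $A^p_\omega$ do not depend on $p$.*

Following [PR3], write $\omega\in\mathcal M$ if there are $C,K>1$ such that $\omega_x\ge C\omega_{Kx}$ for $x\ge1$. Equivalently, for some $c>0$,
$$\omega_y\lesssim(x/y)^c\,\omega_x,\qquad1\le x\le y.\tag{1}$$
This condition is unaffected by our normalization.

**Theorem C (reverse Littlewood–Paley inequality).** *Let $0<p,q<\infty$ and $n\ge1$. The inequality*
$$\|f\|^q\lesssim\sum_{i<n}|f^{(i)}(0)|^q+\int M_p^q(r,f^{(n)})(1-r)^{nq}\,d\omega(r)$$
*holds for all analytic $f$ if and only if $\omega\in\mathcal M$.*

For $p=q$, Peláez and Rättyä proved this inequality under a reverse doubling condition strictly stronger than $\mathcal M$. They left the characterization open whenever $p$ is not an even integer [PR3, Section 1].

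Let $T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$.

**Theorem D (Volterra operators).** *For every $\omega$, analytic $g$ and $0<p,q<\infty$,*
$$\|T_g\|^2_{A^{p,q}_\omega\to A^{p,q}_\omega}\asymp\sup_j\ \sup_{|I|\le\varepsilon_j}\frac1{|I|}\int_{S(I)}|g'(r_jw)|^2(1-|w|)\,dA(w).$$

Finally, put $K^{(q)}_a(z)=\sum_{k\geq0}(\bar az)^k\omega_{qk}^{-2/q}$. Let $\ell^{p,q}$ be the space of arrays $(\lambda_{j,l})$ with the $\ell^p$ norm in $l$ and the $\ell^q$ quasinorm in $j$.

**Theorem E (atomic decomposition).** *Let $1<p<\infty$ and $0<q<\infty$. There is $M=M(p,q)$ with the following property. Put $N_j=\lceil M/\sigma_j\rceil$ and $z_{j,l}=r_je^{2\pi il/N_j}$ for $0\le l<N_j$. Then, for every $\omega$,*
$$\Sigma\lambda=\sum_{j,l}\lambda_{j,l}\,N_j^{1/p-1}W(r_j)^{-1/q}K^{(q)}_{z_{j,l}}$$
*maps $\ell^{p,q}$ boundedly onto $A^{p,q}_\omega$ and has a bounded linear right inverse.*

Theorem E makes no claim for $p\le1$. The kernels in Theorems B and E may also be formed from the moments of the original, unnormalized measure, with constants depending on the normalization. The proofs use only the size and log-convexity of the moments.

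## 2. Discretization of the norm

Use the coordinate $t=\log r$, and put
$$\phi(x)=\log\omega_x,\qquad \ell_x(t)=xt-\phi(x),\qquad\psi(t)=\log W(e^t),\qquad G(x,t)=\psi(t)-\ell_x(t).$$
The function $\phi$ is strictly convex and tends to $-\infty$. Its derivative increases from $\phi'(0)>-\log2$ to $0$. Hence $G\ge0$ is convex in each variable, vanishes when $t=\phi'(x)$, and tends to infinity as $t\uparrow0$ or $x\to\infty$. Also $\psi=0$ on $(-\infty,\phi'(0)]$.

It follows that $r_j$ and $x_j$ are well defined. Put $t_j=\log r_j$, $\tau_j=\phi'(x_j)$ and $L_j=\ell_{x_j}$. For $j\geq1$, define $y_j$ by $\phi'(y_j)=t_j$. Then
$$\tau_{j-1}<t_j<\tau_j,\qquad x_{j-1}<y_j<x_j,\qquad G(x_{j-1},t_j)=G(x_j,t_j)=1 .$$

**Lemma 1.** *The following hold for $j,k\ge1$, and (b) also holds for $j=0$ with left endpoints $-\infty$.*

- (a) $L_j(t)-L_{j-1}(t)=(t-t_j)/\sigma_j$, *and* $\tau_{j-1}+\sigma_j\le t_j\le\tau_j-\sigma_j$.
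- (b) $0\le\psi-L_j\le1$ *on* $[t_j,t_{j+1}]$, *and* $\psi-L_j\le2$ *on* $[t_j-\sigma_j,t_{j+1}+\sigma_{j+1}]$.
- (c) $\psi(t_{j+1})-\psi(t_j)=x_j(t_{j+1}-t_j)\ge1$. *In particular* $r_j\uparrow1$.
- (d) $G(x,t_k)\ge|j-k|$ *for* $x_{j-1}\le x\le x_j$.
- (e) $G(x,t_j)\ge\sigma_j|x-y_j|-1$ *for* $x\ge0$.

*Proof.* The lines $L_j$ and $L_{j-1}$ meet at $t_j$, which gives the identity in (a). By convexity,
$$(L_j-L_{j-1})(\tau_j)=G(x_{j-1},\tau_j)\ge1,\qquad (L_{j-1}-L_j)(\tau_{j-1})=G(x_j,\tau_{j-1})\ge1.$$
This proves (a).

The first part of (b) is convexity. The second follows by applying the first on the adjacent intervals and using (a). Part (c) follows from $t_{j+1}-t_j\ge\sigma_j\ge1/x_j$.

For (d), let $k>j$. Since $G(\cdot,t_k)$ decreases on $[0,y_k]$,
$$G(x,t_k)\ge G(x_j,t_k)=1+\sum_{i=j+1}^{k-1}\frac{t_k-t_i}{\sigma_i}\ge k-j .$$
The case $k<j$ is symmetric. Finally, (e) holds because the convex function $G(\cdot,t_j)$ equals $0$ at $y_j$ and $1$ at $x_{j-1}$ and $x_j$. ∎

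In particular $r_1>1/2$, $\sigma_j<\frac12\log2$ and $x_1>1$. Put
$$a_j(f)=M_p(r_j,f)W(r_j)^{-1/q}\quad(j\geq1),\qquad a_0=a_1,\qquad a_j^*=\sum_{k\geq1,\ |k-j|\le2}a_k.$$
Let $E_j=e^{\ell_{y_j}}$. Then $d\mathbb P_j=E_j\,d\omega$ is a probability measure, and $\int t\,d\mathbb P_j=t_j$.

**Proposition 2.** *For analytic $f$ we have $\|f\|\asymp\|(a_j(f))_{j\geq1}\|_{\ell^q}$, and*
$$M_p^q(r,f)\le e\max(a_j,a_{j+1})^qe^{L_j(\log r)}\le e\max(a_j,a_{j+1})^qW(r)\tag{2}$$
*for $r_j\le r\le r_{j+1}$. Moreover, for every bounded positive measurable $v$,*
$$\sum_{j\geq1}a_j(f)^q\exp\Big(\int\log v\,d\mathbb P_j\Big)\lesssim\int M_p^q(r,f)\,v\,d\omega.\tag{3}$$

*Proof.* Assume $f\not\equiv0$. By Hardy's convexity theorem, $U(t)=M_p^q(e^t,f)$ is nondecreasing and log-convex. Thus $Ue^{-L_j}$ takes its maximum on $[t_j,t_{j+1}]$ at an endpoint, which gives (2). Since $\int e^{L_j}d\omega=1$, we obtain $\|f\|^q\lesssim\sum a_j^q$.

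The function $\log(U/E_j)$ is convex and equals $\log a_j^q$ at $t_j$. Two applications of Jensen's inequality give
$$a_j^q\exp\int\log v\,d\mathbb P_j\le\exp\int\log\frac{Uv}{E_j}\,d\mathbb P_j\le\Big(\int\sqrt{Uv}\,\sqrt{E_j}\,d\omega\Big)^2 .$$
To prove (3), it suffices to show that $(\sqrt{E_j})$ is a Bessel sequence in $L^2(\omega)$.

Let $j\le i\le k$. By Lemma 1(d), $E_j\le e^{-(i-j)}E_i$ on $\{t\ge t_i\}$, and $E_k\le e^{-(k-i)}E_i$ on $\{t\le t_i\}$. Take $i=\lfloor(j+k)/2\rfloor$. The Cauchy–Schwarz inequality gives
$$\int\sqrt{E_jE_k}\,d\omega\le e^{-(i-j)/2}+e^{-(k-i)/2}\le3e^{-|j-k|/4}.$$
The Gram matrix is therefore bounded on $\ell^2$, which proves (3). Taking $v=1$ completes the norm equivalence. ∎

## 3. Transference to Hardy spaces

Write $\|\cdot\|_p$ for the $H^p$ quasinorm, $F_r(w)=F(rw)$, $JF(z)=\int_0^zF$, and $P[h]$ for the Poisson integral. We use three standard facts, valid for all $0<p<\infty$.

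**(H1)** The Hardy–Littlewood maximal theorem [D] gives
$$\|F_R-F_r\|_p\lesssim(R-r)M_p(R,F'),\qquad r<R.$$
It also gives $M_p(r,J^nF)\lesssim(1+m)^{-n}M_p(r,F)$ if $F$ vanishes to order $m$ at $0$.

**(H2)** For $n\ge1$, the area theorem [AB] states that
$$\|F\|_p\asymp\sum_{i<n}|F^{(i)}(0)|+\Big\|\Big(\int_{\Gamma(\cdot)}|F^{(n)}|^2(1-|w|)^{2n-2}dA\Big)^{1/2}\Big\|_{L^p}.$$
In particular, $\|J^n(w^mF^{(n)})\|_p\lesssim\|F\|_p$ uniformly in $m\ge0$.

**(H3)** If $0\le h\in L^2(\mathbb T)$, there is $g\in H^p$ with $P[h]^{2/p}\le|g|$ and $\|g\|_p\lesssim\|h\|_{L^2}^{2/p}$. Indeed, take the power $2/p$ of the Herglotz integral of $h$. By Cauchy's estimate and Harnack's inequality, every $g\in H^p$ therefore has a majorant $\tilde g\in H^p$ with $\|\tilde g\|_p\lesssim\|g\|_p$ and
$$|g^{(i)}(w)|\le(1-|w|)^{-i}|\tilde g(w)|,\qquad0\le i\le n.$$

**Lemma 3 (polynomial majorants).** *Let $0<\sigma<1$ and $g\in H^p$. There are polynomials $Q,Q_1,Q_2$, with $H^p$ quasinorms $\lesssim\|g\|_p$, such that*
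$$|g|\le|Q|,\qquad|g^{(n)}|\le|Q_1^{(n)}|+|Q_2^{(n)}|\qquad\text{on }\{|w|\le e^{-\sigma}\},$$
*and $\deg Q\le1/(2q\sigma)$, $\deg Q_i\le1/(q\sigma)+C(p,n)$.*

*Proof.* Fix an integer $k$ with $kp>1$. Put $d=\lfloor1/(2qk\sigma)\rfloor$ and $h=|g|^{1/k}\in L^{kp}(\mathbb T)$. The Fejér kernel $\mathcal F_d$ has mass $\gtrsim1$ on $[-\sigma,\sigma]$. Harnack's inequality therefore gives
$$|g(w)|^{1/k}\le P[h](w)\lesssim P[\mathcal F_d*h](w),\qquad |w|\le e^{-\sigma}.$$
The right side is the real part of a polynomial $H$ of degree at most $d$, with $\|H\|_{kp}\lesssim\|h\|_{L^{kp}}$ by the M. Riesz theorem. Take $Q=CH^k$.

Next factor $g=g_1\cdots g_k$ with $\|g_i\|_{kp}=\|g\|_p^{1/k}$. Put $N=d+n+1\asymp1/\sigma$. Let $Q_1$ be the product of the Taylor polynomials of degree $N-1$ of the $g_i$. The Riesz and Hölder inequalities give $\|Q_1\|_p\lesssim\|g\|_p$. Hence $g-Q_1=w^Ng_0$ with $\|g_0\|_p\lesssim\|g\|_p$. By Leibniz' rule and (H3),
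$$|(w^Ng_0)^{(n)}|\lesssim N^n|w|^{N-n}|\tilde g_0(w)|,\qquad|w|\le e^{-\sigma}.$$
Let $Q_0$ majorize $\tilde g_0$ as in the first paragraph, and take $Q_2=CN^nJ^n(w^{N-n}Q_0)$. Its quasinorm is controlled by (H1). ∎

Fix a sufficiently large $A=A(p,n)$. A **$j$-block** is a polynomial whose exponents lie in $[x_{j-1}/q,\ x_j/q+A]$.

**Lemma 4.** *For any finite family of $j$-blocks $b_j$, we have $\|\sum_jb_j\|\lesssim\|(a_j(b_j))\|_{\ell^q}$.*

*Proof.* The ratio $M_p(r_k,b_j)/M_p(r_j,b_j)$ is at most $2^A(r_k/r_j)^{x_j/q}$ for $k>j$, and at most $(r_k/r_j)^{x_{j-1}/q}$ for $k<j$. By Lemma 1(d),
$$a_k(b_j)\lesssim e^{-|j-k|/q}a_j(b_j).$$
Now use Proposition 2, the subadditivity of $a_k^{\min(p,1)}$, and the boundedness of convolution with an exponentially decaying sequence on every $\ell^r$, $r>0$. ∎

Put $R_j=r_je^{\sigma_j}<r_{j+1}$ and $m_j=\lceil x_j/q\rceil$. Split $V_j$ into $V_j^-=V_j\cap\{|z|<r_j\}$ and $V_j^+=V_j\setminus V_j^-$. The function $X$ is constant on each half, and
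$$\pi_j(z)=z/R_j\ \text{ on }V_j^-,\qquad\pi_j(z)=r_je^{-\sigma_j}/\bar z\ \text{ on }V_j^+ .$$

**Lemma 5 (test functions).** *For $g\in H^p$ there are $j$-blocks $b^\pm$ with*
$$a_j(b^\pm)\lesssim\|g\|_p,\qquad|b^\pm|\ge W^{1/q}|g\circ\pi_j|\ \text{ on }V_j^\pm.$$
*The order $m$ of the zero of $b^\pm$ at $0$ satisfies $1+m\gtrsim X|_{V_j^\pm}$.*

*Proof.* Take $Q$ from Lemma 3 with $\sigma=\sigma_j$, and set
$$b^-(z)=CW(r_j)^{1/q}(z/r_j)^{m_{j-1}}Q(z/R_j),\tag{4}$$
$$b^+(z)=CW(r_j)^{1/q}(z/r_j)^{m_j}\,\overline{Q(r_je^{-\sigma_j}/\bar z)} .$$
The exponents of $b^+$ are at least $(x_{j-1}+x_j)/(2q)$, so both functions are $j$-blocks with the stated zeros.

By Lemma 1(b), $W(z)\asymp W(r_j)(|z|/r_j)^{x_i}$, with $i=j-1$ on $V_j^-$ and $i=j$ on $V_j^+$. Rounding $x_i/q$ to $m_i$ costs at most a factor $2$, since $|z|>1/2$ if $i\geq1$, and $m_0=0$. The estimates follow. ∎

**Lemma 6 (Hardy majorants).** *For analytic $f$ and $j\ge1$ there is $g_j\in H^p$ with $\|g_j\|_p\lesssim a_j^*(f)$ and*
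$$|f^{(n)}|\le(X+1/\rho)^nW^{1/q}|g_j\circ\pi_j|\quad\text{on }V_j.$$

*Proof.* Let $z=e^{t+i\theta}\in V_j$, and choose $k\in\{j-1,j\}$ with $t_k\le t<t_{k+1}$.

Suppose first that $k\ge1$. On the strip $t_k-\sigma_k<\operatorname{Re}\xi<t_{k+1}+\sigma_{k+1}$, the function
$$v(\xi)=\big|f(e^\xi)e^{-L_k(\operatorname{Re}\xi)/q}\big|^{p/2}$$
is bounded, subharmonic and $2\pi i$-periodic. Let $h$ be the sum of its two boundary functions, viewed on $\mathbb T$. By (2) and Lemma 1(b), $\|h\|_{L^2}^{2/p}\lesssim a_j^*$.

The distance from $t$ to one boundary line is $\rho=\rho(z)\le\frac32(t_{k+1}-t_k)$. The distance to the other is at least $\frac12(t_{k+1}-t_k)$. Thus the distance $d$ to the boundary satisfies
$$\rho/3\le d\le\rho.\tag{5}$$

The strip's Poisson kernel for the farther line is at most that for the nearer line. The latter is at most the half-plane kernel at height $d$, whose periodization is the disc kernel at radius $e^{-d}$. Hence
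$$v(t+i\theta)\le P[h](e^{-d+i\theta}).$$
This bound holds at every point of the strip. By Harnack's inequality, $v\lesssim P[h](\pi_jz)$ on the disc of radius $\frac16\min(\rho,1/X)$ about $t+i\theta$. On that disc $e^{L_k}\asymp W(z)$. Cauchy's estimate gives
$$|f^{(n)}(z)|\lesssim(X+1/\rho)^nW(z)^{1/q}P[h](\pi_jz)^{2/p}.$$

If $k=0$, then $W\asymp1$ and $f(z)=f_{R_1}(\pi_1z)$. The same estimate holds with $h=|f_{R_1}|^{p/2}$, because $(1-e^{-\rho})^{-1}\le1+1/\rho$.

Add the functions $h$ for the two values of $k$ and apply (H3). ∎

## 4. Proof of Theorem A

Let $Z_j=\{z\in V_j:X(z)\rho(z)<1\}$. Since $x_j\sigma_j\ge1$, we have $Z_j\subset V_j^-$. On $Z_j$, Lemma 1(b) and the inequality $(1+x_{j-1})\rho<1$ give
$$z=R_j\pi_j(z),\qquad W(z)\asymp W(r_j)\asymp W(R_j),\qquad|\pi_j(z)|^{m_{j-1}}\asymp1.\tag{6}$$

**Upper bound.** By Lemma 6,
$$\int_{V_j\setminus Z_j}|f^{(n)}|^sd\mu\lesssim\int|g_j|^sd\nu_{j,n}\lesssim\big(\mathcal E_0(\nu_{j,n})a_j^*\big)^s.$$
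Put $F=W(R_j)^{-1/q}f_{R_j}$. Then $\|F\|_p\lesssim a_j^*$ by (2), and (6) gives
$$\int_{Z_j}|f^{(n)}|^sd\mu\lesssim\int|F^{(n)}|^sd\nu_j\lesssim\big(\mathcal E_n(\nu_j)a_j^*\big)^s.$$
Sum over $j$. Hölder's inequality and Proposition 2 yield $\|f^{(n)}\|_{L^s(\mu)}\lesssim\|(C_j)\|_{\ell^u}\|f\|$.

**Lower bound.** Define
$$B_j=\sup\big\{\|b^{(n)}\|_{L^s(V_j,\mu)}:\ b\text{ a }j\text{-block},\ a_j(b)\le1\big\}.$$
We use random signs, as in [L2]. For complex numbers $w_k$ and each $j$, we have $\mathbb E|\sum_k\pm w_k|^s\ge\frac12|w_j|^s$. So for blocks with $a_j(b_j)\le1$ and finitely supported $c$, Lemma 4 gives
$$\sum_j|c_j|^s\int_{V_j}|b_j^{(n)}|^sd\mu\le2\,\mathbb E\int\Big|\sum_j\pm c_jb_j^{(n)}\Big|^sd\mu\lesssim\|D^n\|^s\|c\|_{\ell^q}^s .$$
Thus $(B_j)$ multiplies $\ell^q$ into $\ell^s$, and $\|(B_j)\|_{\ell^u}\lesssim\|D^n\|$. It remains to prove $C_j\lesssim B_j$.

Let $\|g\|_p\le1$. With $b^\pm$ from Lemma 5, put $f^\pm=(X|_{V_j^\pm})^nJ^nb^\pm$. These are $j$-blocks, and $a_j(f^\pm)\lesssim1$ by (H1). On $V_j^\pm$,
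$$|(f^\pm)^{(n)}|\ge X^nW^{1/q}|g\circ\pi_j|.$$
Hence $\mathcal E_0(\nu_{j,n})\lesssim B_j$. This finishes the proof if $n=0$.

Let $n\ge1$. On $V_j\setminus Z_j$, (H3) gives $|g^{(n)}\circ\pi_j|\lesssim X^n|\tilde g\circ\pi_j|$. This set therefore contributes at most $CB_j^s$ to $\int|g^{(n)}|^sd\nu_j$.

For $Z_j$, take $Q_1,Q_2$ from Lemma 3 with $\sigma=\sigma_j$, and put
$$f_i(z)=W(r_j)^{1/q}\,\big[J^n(w^{m_{j-1}}Q_i^{(n)})\big](z/R_j),\qquad i=1,2 .$$
These are $j$-blocks, and $a_j(f_i)\lesssim1$ by (H2). By (6),
$$W^{1/q}|g^{(n)}\circ\pi_j|\lesssim|f_1^{(n)}|+|f_2^{(n)}|\quad\text{on }Z_j.$$
Therefore $\mathcal E_n(\nu_j)\lesssim B_j$. ∎

## 5. Proof of Theorem B

The first equivalence is Theorem A combined with Carleson's theorem. Let $B$ be the supremum over kernels. Testing the embedding with $p=2$ bounds $B$ by a constant times the box supremum. We prove the converse.

Taking $a=0$ gives $\mu(\mathbb D)\le B$. Points with $\rho>1$ lie in $V_1^-$, where $W\le e$, and are mapped into $\{|w|<1/e\}$. They contribute $O(B)$ to the box supremum, so we may assume $\rho\le1$.

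Fix one half $V=V_j^\pm$. Put $x_*=x_{j-1}$ for $V_j^-$ and $x_*=x_j$ for $V_j^+$. Let $e^t\in\overline V$ with $\rho=\sigma_j+|t-t_j|\le1$, and set $c_k=e^{\ell_{2k}(t)}$.

By (5) and Lemma 1(b), $\ell_x\le\ell_{x_*}+2$ at both points $t\pm\rho/3$, for every $x\geq0$. Consequently
$$c_k\lesssim W(e^t)e^{-|2k-x_*|\rho/3}.$$
On the other hand, if $x\in[x_{j-1},x_j]$ and $|x-x_*|\le1/\rho$, then $\ell_x(t_j)\ge\ell_{x_*}(t_j)$, and so $\ell_x(t)\ge\psi(t)-2$. These $x$ form an interval of length $1/\rho\geq1$. Also $|\partial_x\ell_x(t)|\le2$, so rounding to even integers costs only a constant. Thus
$$\sum_kc_k\asymp\frac{W(e^t)}\rho,\qquad\sum_k|k-x_*/2|\,c_k\lesssim\frac{W(e^t)}{\rho^2}.$$
For a small absolute constant $c>0$, it follows that
$$\Big|\sum_kc_ke^{ik\theta}\Big|\asymp W(e^t)/\rho,\qquad|\theta|\le2c\rho.\tag{7}$$

Take $a\in\overline V$ with $h=\sigma_j+|\log(|a|/r_j)|\le1$. Consider the box
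$$\{z\in V:\ \rho(z)\le h,\ |\arg(z/a)|\le ch\}.$$
For $z$ in this box, apply (7) with $t=\frac12\log|az|$. The corresponding $\rho$ lies in $[h/2,h]$, and $W(e^t)^2\asymp W(a)W(z)$ by Lemma 1(b). Applying (7) also to $K_a(a)$, we get
$$\frac{|K_a(z)|^2}{K_a(a)}\asymp\frac{W(z)}h .$$
So the box has $W\mu$-measure $O(Bh)$.

Given an arc $I$, take $h=\min(1,2|I|,\sup_V\rho)$. The set $V\cap\pi_j^{-1}(S(I))\cap\{\rho\le1\}$ is empty or is covered by $O(|I|/h)$ such boxes. Its $W\mu$-measure is therefore $O(B|I|)$. ∎

## 6. Proof of Theorem C

The next lemma holds for every $\omega$ and is also used in Section 7.

**Lemma 7.** *Let $F$ be analytic with $F(0)=0$. Suppose that $\|F_R-F_r\|_p\le\beta_kW(R)^{1/q}$ whenever $r_{k-1}\le r<R\le r_k$ and $R-r\le2\varepsilon_k$. Then*
$$a_j(F)\lesssim\max_{1\le k\le j}e^{-(j-k)/(2q)}\beta_k,\qquad\text{and hence}\qquad\|F\|\lesssim\|\beta\|_{\ell^q}.$$

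*Proof.* For $k\ge2$, Lemma 1(c) lets us divide $[t_{k-1},t_k]$ into equal steps of length between $1/(2x_{k-1})$ and $1/x_{k-1}\le2\varepsilon_k$. The function $L_{k-1}$ increases by at least $1/2$ per step. Use the subadditivity of $\|\cdot\|_p^{\min(p,1)}$ and sum a geometric series to obtain
$$\|F_{r_k}-F_{r_{k-1}}\|_p\lesssim\beta_kW(r_k)^{1/q}.$$
For $k=1$ this is the hypothesis. Now sum over $k\le j$, using $W(r_k)\le e^{-(j-k)}W(r_j)$. ∎

**Sufficiency.** Subtracting a Taylor polynomial, assume that $f$ vanishes to order $n$ at $0$. For $F(0)=0$, Lemma 7 together with (H1) and (2) gives
$$a_j(F)\lesssim\max_{1\le k\le j}e^{-(j-k)/(2q)}\varepsilon_ka_k(F').$$
Here we used that $\varepsilon_k$ decreases. For the same reason the estimate can be iterated $n$ times, which yields
$$\|f\|^q\lesssim\sum_{j\geq1}\varepsilon_j^{nq}a_j(f^{(n)})^q.\tag{8}$$
The first term is bounded by a constant, depending on $\omega$, times the second. In view of (3) with $v=(1-r)^{nq}\asymp|t|^{nq}$, it suffices to prove that $\omega\in\mathcal M$ implies
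$$\int\log(x_{j-1}|t|)\,d\mathbb P_j\ge-C,\qquad j\ge2.\tag{9}$$

Write $x=x_{j-1}\geq1$ and $y=y_j$. We need three estimates.

(i) Since $\omega\{|t|\le\eta\}\le e\,\omega_{1/\eta}$, condition (1) gives $\mathbb P_j\{|t|\le\eta\}\lesssim(y\eta)^c$. This bound is trivial when $y\eta>1$.

(ii) Choose $K>1$, independent of $x$, with $\omega_{Kx}\le e^{-2}\omega_x$. Then
$$1=G(x,t_j)\ge\ell_{Kx}(t_j)-\ell_x(t_j)\ge2-Kx|t_j|.$$
Hence $|t_j|\ge1/(Kx)$.

(iii) We have $\int e^{(y-x)(t_j-t)}d\mathbb P_j=e^{G(x,t_j)}=e$. Since $\xi_+\le e^{\xi-1}$ for real $\xi$, and $t_j$ is the mean of $t$,
$$\int(t-t_j)_+\,d\mathbb P_j=\int(t_j-t)_+\,d\mathbb P_j\le\frac1{y-x}.$$

Let $0<\delta<1/(2K)$. If $y\le2x\delta^{-1/2}$, then (i) gives $\mathbb P_j\{x|t|\le\delta\}\lesssim\delta^{c/2}$. Otherwise $y-x\ge x\delta^{-1/2}$. By (ii), the event $x|t|\le\delta$ forces $t-t_j\ge1/(2Kx)$. By (iii), it has probability at most $2K\delta^{1/2}$.

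In both cases $\mathbb P_j\{x|t|\le\delta\}\lesssim\delta^{\min(c,1)/2}$, uniformly in $j$. Integration against $d\delta/\delta$ proves (9).

**Necessity** (compare [PR3]). Testing with monomials, and using $r\ge1/2$ to round exponents, gives
$$\omega_x\lesssim\int(x|t|)^{nq}e^{-x|t|}d\omega,\qquad x\ge1.$$
For every $\delta>0$ we have $\xi^{nq}\le\delta+C_\delta(e^{\xi/2}-1)$ on $[0,\infty)$. Choosing $\delta$ small yields $\omega_x\lesssim\omega_{x/2}-\omega_x$. Hence $\omega\in\mathcal M$. ∎

## 7. Proof of Theorem D

We use the Carleson measure description of BMOA and the estimate $\|T_\Phi\|_{H^p\to H^p}\lesssim\|\Phi\|_{BMOA}$, valid for $0<p<\infty$ [AC].

**Sufficiency.** Suppose that the supremum is at most $1$. Fix $j$, and put $\Phi=g_{r_j}$, $\varepsilon=\varepsilon_j$ and $\varrho=1-\varepsilon/2$. Subharmonicity and the maximum principle give $|\Phi'|\lesssim1/\varepsilon$ on $\{|w|\le\varrho\}$.

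Write $\Phi=\Psi+\Phi_\varrho$. Then $|(\Phi_\varrho)'|\lesssim1/\varepsilon$ on $\mathbb D$, and $|\Psi|\lesssim1$ on $\{|w|\le\varrho\}$. We claim that $|\Psi'|^2(1-|w|)\,dA$ has bounded Carleson constant.

On $\{|w|>1-\varepsilon\}$ this follows from the hypothesis and the bound on $(\Phi_\varrho)'$. On $\{|w|\le1-\varepsilon\}$ we have $1-|w|\le2(\varrho-|w|)$, and the claim follows because the bounded function $\Psi$ belongs to BMOA of the disc $\varrho\mathbb D$. Hence $\Psi$ and its dilates have bounded BMOA norm.

Let $F=T_gf$, and let $r,R$ be as in Lemma 7 with $k=j$. Apply [AC] to the part of $F$ coming from $\Psi$, separately at the two radii. Apply (H1) to the part coming from $\Phi_\varrho$. This gives
$$\|F_R-F_r\|_p\lesssim\Big(1+\frac{R-r}\varepsilon\Big)M_p(R,f)\lesssim a_j^*(f)W(R)^{1/q}.$$
Lemma 7 now yields $\|T_gf\|\lesssim\|f\|$.

**Necessity.** Suppose $\|T_g\|\le1$, and let $|z|=r_j$. Point evaluation at $\pi_j(z)$ has norm $\asymp\sigma_j^{-1/p}$ on $H^p$. Lemmas 4 and 5 therefore give a block $b$ with $\|b\|\lesssim1$ and $|b(z)|\gtrsim W(z)^{1/q}\sigma_j^{-1/p}$. Lemma 6, applied to $T_gb$ with $n=1$, gives
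$$|b(z)g'(z)|\lesssim(1+x_j)W(z)^{1/q}\sigma_j^{-1/p}.$$
Hence $M_\infty(r_j,g')\lesssim1+x_j=1/\varepsilon_j+1/\sigma_j$. This proves the required bound for $|I|\le\min(\varepsilon_j,\sigma_j)$.

It remains to treat $\sigma_j<|I|\le\varepsilon_j$. In this case $W(R_j)\asymp W(r_j)$. Define
$$d\eta(w)=|w|^{2m_{j-1}}|g'(R_jw)|^2(1-|w|)\,\mathbf 1_{\{|w|\le e^{-\sigma_j}\}}\,dA(w).$$
For $h\in H^p$, let $b^-$ be the corresponding block (4). By (2), $M_p(R_j,T_gb^-)\lesssim W(r_j)^{1/q}\|h\|_p$. So (H2) gives
$$\Big\|\Big(\int_{\Gamma(\cdot)}|h|^2\frac{d\eta}{1-|w|}\Big)^{1/2}\Big\|_{L^p}\lesssim\|h\|_p .\tag{10}$$

This forces $\eta$ to be a Carleson measure, by the standard tent space argument [CMS], which we recall. Put
$$\mathcal A_\delta(\zeta)=\int_{\Gamma(\zeta)\cap\{1-|w|\le\delta\}}\frac{d\eta}{1-|w|},\qquad I_a=\{\zeta:a\in\Gamma(\zeta)\}.$$
Testing (10) with $h=(1-\bar aw)^{-2/p}$ shows that $\mathcal A_{1-|a|}^{p/2}$ has bounded mean on $I_a$. Thus, for a large constant $C$, the set $Y_a=\{\zeta\in I_a:\mathcal A_{1-|a|}(\zeta)\le C\}$ has measure $\gtrsim1-|a|$. For each $\zeta$, the integral of $d\eta(a)/(1-|a|)$ over $\{a:\zeta\in Y_a\}$ is at most $C$. By Fubini's theorem, every arc $I'$ satisfies
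$$\eta(S(I'))\lesssim\int_{S(I')}\frac{|Y_a|}{1-|a|}\,d\eta(a)\le C\Big|\bigcup_{a\in S(I')}I_a\Big|\lesssim|I'| .$$

Finally, $e^{-\sigma_j}S(I)$ lies in a Carleson box of size at most $2|I|$, and $|w|^{m_{j-1}}\gtrsim1$ on $e^{-\sigma_j}S(I)$. The substitution $w\mapsto e^{-\sigma_j}w$ gives the required bound. ∎

## 8. Proof of Theorem E

We use two classical facts for $1<p<\infty$.

- A bounded sequence of bounded variation is a Fourier multiplier on $L^p(\mathbb T)$, with norm controlled by its supremum and its variation. This follows from the M. Riesz theorem by summation by parts.
- For a trigonometric polynomial with spectrum in $N$ consecutive integers, the $L^p$ norm is comparable to the $p$-th power mean over the $N$-th roots of unity. This is the Marcinkiewicz–Zygmund theorem [Z, Chapter X, §7].

For $k\ge0$ put
$$\gamma_j(k)=r_j^k\,\omega_{qk}^{-1/q}W(r_j)^{-1/q}=e^{-G(qk,t_j)/q}\le1,$$
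and put $\gamma_j(k)=0$ for $k<0$. Define
$$\Lambda_j=\{k:x_{j-1}\le qk<x_j\},\qquad\Omega_{j,m}=\big\{k\in\mathbb Z:(m-\tfrac12)N_j\le k-y_j/q<(m+\tfrac12)N_j\big\}.$$
Assume $M>\max(1,2/q)$, so that $\Lambda_j\subset\Omega_{j,0}$. All constants below are independent of $M$. Lemma 1(d) and (e) give, on $\Omega_{j,m}$,
$$\gamma_h\gamma_j\lesssim\min\big(e^{-|h-j|/q},e^{-M|m|/2}\big)\le e^{-|h-j|/(2q)}e^{-M|m|/4}.\tag{11}$$
The sequence $\gamma_h\gamma_j$ is log-concave, so its variation on $\Omega_{j,m}$ obeys the same bound.

For the row $\lambda_j=(\lambda_{j,l})_l$, put
$$\widehat\lambda_j(k)=N_j^{1/p-1}\sum_l\lambda_{j,l}e^{-2\pi ikl/N_j}.$$
The polynomial $\sum_{k\in\Omega_{j,m}}\widehat\lambda_j(k)\zeta^k$ takes the values $N_j^{1/p}\lambda_{j,l}$ at the $N_j$-th roots of unity. Its $L^p$ norm is therefore $\asymp\|\lambda_j\|_{\ell^p}$. Moreover,
$$W(r_h)^{-1/q}(\Sigma\lambda)(r_h\zeta)=\sum_j\sum_{m\in\mathbb Z}\ \sum_{k\in\Omega_{j,m}}\gamma_h(k)\gamma_j(k)\widehat\lambda_j(k)\zeta^k .$$
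Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ collects the terms with $m=0$. By (11), the multiplier bound and Proposition 2,
$$\|\Sigma_0\|\lesssim1,\qquad\|\Sigma_1\|\lesssim e^{-M/4}.$$

Given $f=\sum f_kz^k\in A^{p,q}_\omega$, define $\lambda=\mathcal Rf$ by prescribing
$$\widehat\lambda_j(k)=\mathbf 1_{\Lambda_j}(k)\,\gamma_j(k)^{-2}f_kr_j^kW(r_j)^{-1/q},\qquad k\in\Omega_{j,0}.$$
On $\Lambda_j$ the sequence $\gamma_j$ is unimodal and lies in $[e^{-1/q},1]$. So $\mathbf 1_{\Lambda_j}\gamma_j^{-2}$ has uniformly bounded variation, and $\|\lambda_j\|_{\ell^p}\lesssim a_j(f)$. By Proposition 2, $\mathcal R:A^{p,q}_\omega\to\ell^{p,q}$ is bounded.

The sets $\Lambda_j$ partition the nonnegative integers, so $\Sigma_0\mathcal R=\mathrm{Id}$. For large $M$, the operator $\Sigma\mathcal R=\mathrm{Id}+\Sigma_1\mathcal R$ is invertible by a Neumann series. Then $\mathcal R(\Sigma\mathcal R)^{-1}$ is the required right inverse. ∎
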